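\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\slp}{\operatorname{sl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
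\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{On Shalika conductors and test vectors for $\GL_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a generic irreducible representation of $\GL_{2n}$ over a non-archimedean local field of characteristic zero, and suppose that $\pi$ has a Shalika model. Barrera Salazar, Dimitrov and Williams defined the Shalika conductor of $\pi$ using congruence subgroups of Siegel type. They made the hypothesis that Shalika new vectors are test vectors for the Friedberg--Jacquet integral. We prove this for all such $\pi$, with no restriction on $n$, the conductor, the Shalika character or the residue characteristic.

We deduce it from two results that hold whether or not $\pi$ has a new vector. The first is a closed formula for the Shalika conductor. The second says that, at every level $c$ from the conductor onwards, the zeta integrals of level $c$ are exactly the products of $L(s,\pi)$ with the polynomials in $q^{-s}$ of degree at most $nc-a(\pi)$, where $a(\pi)$ is the usual conductor. The hypothesis can therefore be removed from their construction of $p$-adic $L$-functions in Shalika families.
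\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

To use an integral formula for an $L$-function in arithmetic, one has to feed it a vector of known level. The level fixes the cohomology group in which one works, and it has to stay fixed when the automorphic representation moves in a $p$-adic family. Given a decreasing chain of congruence subgroups, one therefore asks three local questions:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] At which level does a representation first have fixed vectors?
\item[(b)] Which zeta integrals occur at each level?
\item[(c)] If the first space of fixed vectors is a line, does it compute the $L$-factor?
\end{itemize}
For $\GL_2$ all three are answered by the theory of Casselman \cite{Cas73}. Its extension to Whittaker models of $\GL_N$ is due to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}.

The standard $L$-function of a representation of $\GL_{2n}$ of symplectic type is studied through a different model, the Shalika model, and the integral of Friedberg and Jacquet \cite{FJ93}. This is the source of the algebraicity results of \cite{GR14} and of the $p$-adic $L$-functions of \cite{AG94,Geh18,DJR20,BDW}. Barrera Salazar, Dimitrov and Williams \cite[\S8.2]{BDW} proposed a chain of subgroups $J(c)$ adapted to this model. They took a positive answer to (c) as a hypothesis, and their $p$-adic $L$-functions in families depend on it as soon as the tame level is non-trivial.

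We answer (a), (b) and (c) for this chain, in Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. In particular:
\begin{quote}
($\dagger$)\quad\emph{If a generic representation with a Shalika model has a non-zero vector of level $J(c)$, then it has a Friedberg--Jacquet test vector of level $J(c)$.}
\end{quote}

\subsection{Setting and earlier work}\label{sec:setting}

Let $F$ be a finite extension of $\mathbf{Q}_\ell$, with ring of integers $\cO$, maximal ideal $\fp=\varpi\cO$ and residue field of order $q$. Let $\psi$ be an additive character that is trivial on $\cO$ but not on $\fp^{-1}$. Let $\eta$ be a smooth character of $F^\times$, and let $e\geqslant 0$ be the exponent of its conductor. Put $G=\GL_{2n}(F)$. In $n\times n$ blocks, write
\[
\iota(h_1,h_2)=\sm{h_1}{0}{0}{h_2},\qquad n(X)=\sm{1}{X}{0}{1},\qquad n^-(Y)=\sm{1}{0}{Y}{1}.
\]
For an invertible matrix $h$ we abbreviate $|h|=|\det h|$ and $\eta(h)=\eta(\det h)$.

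A \emph{Shalika functional} on a smooth representation $\pi$ of $G$ is a non-zero linear form $S$ with
\[
S\big(\pi(\iota(h,h)n(X))v\big)=\eta(h)\,\psi(\tr X)\,S(v).
\]
If $\pi$ is irreducible, then $S$ is unique up to a scalar \cite{CS20}. The Friedberg--Jacquet integral is
\[
\zeta(s,v)=\int_{\GL_n(F)}S\big(\pi(\iota(h,1))v\big)\,|h|^{s-1/2}\,dh,
\]
where $\GL_n(\cO)$ has volume $1$. We call $v$ a \emph{test vector} if $\zeta(s,v)=L(s,\pi)$. We put $T=q^{-s}$, and we write $a(\pi)$ for the exponent of $T$ in $\varepsilon(s,\pi,\psi)$.

For $c\geqslant 0$, let $J(c)\subset \GL_{2n}(\cO)$ be the group of matrices $k=\sm{k_1}{X}{Y}{k_2}$ with $Y\equiv 0\pmod{\fp^c}$. If $c\geqslant e$, then $\theta(k)=\eta(k_2)$ is a character of $J(c)$, understood to be trivial when $e=0$. Put
\[
V_c(\pi)=\{v\in\pi:\ \pi(k)v=\theta(k)v\text{ for all }k\in J(c)\},
\]
and put $V_c(\pi)=0$ for $c<e$. Following \cite[\S8.2]{BDW}, the \emph{Shalika conductor} $c(\pi)$ is the least $c$ with $V_c(\pi)\neq0$. When $V_{c(\pi)}(\pi)$ is a line, its generators are called \emph{Shalika new vectors}. The hypothesis of \cite[\S8.2.3]{BDW} is that a multiple of any Shalika new vector is a test vector.

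Friedberg and Jacquet showed that test vectors exist, but their argument gives no control of the level. The hypothesis was known in two cases.
\begin{itemize}\setlength{\itemsep}{0pt}
\item For $c=0$ it is \cite[Prop.~3.2]{FJ93}; see also \cite{AG94}.
\item For $c=1$, Dimitrov and Jorza \cite{DJ} determined which parahoric-spherical representations have a Shalika new vector. They proved the hypothesis for those with regular inducing character.
\end{itemize}
In a different direction, Okazaki \cite{Oka} studied the image in the Shalika model of the new vector of \cite{JPSS}. He proved a non-vanishing theorem for it when $\pi$ is supercuspidal, and applied this to the zeta integral. His level groups are not the groups $J(c)$.

\subsection{Main results and methods}

In this subsection $\pi$ is a generic irreducible representation of $G$ with a Shalika functional. Write
\[
\pi=\delta_1\times\cdots\times\delta_r,
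\]
with $\delta_i$ an essentially square-integrable representation of $\GL_{m_i}(F)$, and put
\[
\kappa(\delta_i)=\frac{a(\delta_i)+a(\delta_i\otimes\eta^{-1})}{m_i}.
\]

\subsubsection{The conductor}

\begin{thmintro}\label{thm:A}
The Shalika conductor of $\pi$ is $c(\pi)=\max_i\lceil\kappa(\delta_i)\rceil$.
\end{thmintro}

Thus $c(\pi)$ is a maximum over the factors of $\pi$, whereas $a(\pi)$ is a sum.

\subsubsection{Zeta integrals of a given level}

\begin{thmintro}\label{thm:B}
For every $c\geqslant c(\pi)$ we have $nc\geqslant a(\pi)$ and
\[
\{\zeta(s,v):v\in V_c(\pi)\}=\big\{P(q^{-s})\,L(s,\pi):\ P\in\C[T],\ \deg P\leqslant nc-a(\pi)\big\}.
\]
In particular $V_{c(\pi)}(\pi)$ contains a test vector, and $\dim V_c(\pi)\geqslant nc-a(\pi)+1$.
\end{thmintro}

For $n=1$ the bound is an equality, and one recovers Casselman's description of oldforms.

\subsubsection{New vectors}

\begin{thmintro}\label{thm:C}
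If $\pi$ has a Shalika new vector, then a multiple of it is a test vector. In that case $a(\pi)=n\,c(\pi)$, and $\kappa(\delta_i)=c(\pi)$ for all $i$.
\end{thmintro}

Local components of cuspidal automorphic representations are generic. So Theorem \ref{thm:C} covers every use of the hypothesis in \cite{BDW}; see Corollary \ref{cor:global}.

\subsubsection{Method}

For $n=1$ a vector is determined by the function $h\mapsto S(\pi(\iota(h,1))v)$, and the classical theory rests on this. For $n>1$ it is false, and there is no evident reason why $S$ should be non-zero on $V_{c(\pi)}(\pi)$. We therefore start from the functional, and we lower the level of a vector that it detects.

The main step is Theorem \ref{thm:depth}. It says that $S$ is non-zero on the fixed vectors of a Moy--Prasad group, in good position, whose depth is exactly that of $\pi$. At any larger depth, the equivariance of $S$ forces a character that it detects to be represented by a matrix $\sm{0}{A}{1}{0}$, with $A$ nilpotent to leading order. Moving in the building of the \emph{diagonal} $\GL_n$ then lowers the depth. The outcome is a vector with constant zeta integral. A count along a lattice chain turns it into vectors of level $J(c)$ whose integrals are consecutive powers of $T$ (Proposition \ref{prop:spread}).

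When all the supercuspidal constituents of $\pi$ and $\pi\otimes\eta^{-1}$ are ramified of the same depth, the number of powers obtained is the largest that the functional equation allows. We reach the general case by parabolic induction in \S\ref{sec:induction} and \S\ref{sec:main}. No construction of supercuspidal representations is used, so small residue characteristics cause no difficulty.

Several ingredients are adapted from other settings. Approximating an equivariant functional on compact subgroups goes back to Rodier \cite{Rod75}. Lowering the depth of a degenerate character is the method of Bushnell \cite{Bus87} and Moy--Prasad \cite{MP94}; see also DeBacker \cite{DeB02}. For the interaction of types with invariant functionals on symmetric spaces, see \cite{HM08}. The open-cell formula for $S$ appears in \cite{AG94,Geh18}, and periods of induced representations are studied in \cite{Mat17}. Lemma \ref{lem:heis} is modelled on the treatment of split types in \cite{BK99,Roc98}.

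\begin{remark}
These are local results, and their scope is narrower than that of \cite{BDW}. We do not prove the non-vanishing of twisted central values that is conjectured there. We do not treat non-generic $\pi$ outside \S\ref{sec:depth}. We also do not decide exactly when a Shalika new vector exists: Theorem \ref{thm:C} gives only a necessary condition.
\end{remark}

\section{Local preliminaries}\label{sec:prelim}

We collect the results that we quote, and we prove the upper bound in Theorem \ref{thm:B}.

\subsection{Notation}

Let $E=F^n$, so that $G=\GL(E\oplus E)$. Let $H$, $N$ and $N^-$ be the groups of all $\iota(h_1,h_2)$, $n(X)$ and $n^-(Y)$ respectively. Put $Q=HN$ and $w=\sm{0}{1}{1}{0}$. Put $M=\mathrm{M}_n(\cO)$.

For a lattice $\fa\subset\mathrm{M}_n(F)$, write $N(\fa)=n(\fa)$ and $N^-(\fa)=n^-(\fa)$. We abbreviate $N(i)=N(\varpi^iM)$ and $N^-(i)=N^-(\varpi^iM)$. Let $K_m(0)=\GL_m(\cO)$ and $K_m(b)=1+\varpi^b\mathrm{M}_m(\cO)$ for $b\geqslant1$. Put $H(b)=\iota(K_n(b),K_n(b))$. For a compact group $\Gamma$, write $\Av_\Gamma$ for the projector onto $\Gamma$-fixed vectors.

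Parabolic induction $\times$ and the Jacquet functors $r_{m,m'}$ are normalised and are taken with respect to upper triangular parabolic subgroups. We use the geometric lemma and the classification of generic representations from \cite{BZ77,Zel80}. In particular, the factors of a generic $\delta_1\times\cdots\times\delta_r$ may be permuted, and every sub-product is irreducible and generic. On such a product $L$ is multiplicative and $a$ is additive.

Each $\delta_i$ has the form $\St_k(\rho)$ with $\rho$ supercuspidal. We call $\rho$ \emph{ramified} unless it is an unramified character of $F^\times$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $\rho$ is ramified, then $L(s,\St_k(\rho))=1$ and $a(\St_k(\rho))=k\,a(\rho)$.
\item Otherwise $L(s,\St_k(\rho))=L(s+\frac{k-1}{2},\rho)$ and $a(\St_k(\rho))=k-1$.
\end{itemize}
For the Steinberg representation $\St_k=\St_k(1)$ we have $r_{i,j}(\St_{i+j})=\St_i|\cdot|^{j/2}\boxtimes\St_j|\cdot|^{-i/2}$.

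\subsection{Friedberg--Jacquet integrals}

Let $\pi$ be irreducible with Shalika functional $S$, and put $W_v(h)=S(\pi(\iota(h,1))v)$. Directly from the definitions,
\begin{align}
W_{\pi(n(X))v}(h)&=\psi(\tr hX)\,W_v(h),\label{eq:N}\\
\zeta(s,\pi(\iota(h_1,h_2))v)&=\chi_s(h_1,h_2)\,\zeta(s,v),\qquad
\chi_s(h_1,h_2):=\eta(h_2)\,|h_2h_1^{-1}|^{s-1/2}.\label{eq:H}
\end{align}
The same form $S$ is a Shalika functional on $\pi\otimes\eta^{-1}$, relative to $\eta^{-1}$. Write $\zeta'$ for its zeta integral. We quote three facts.
\begin{itemize}
\item[(F1)] \cite[Prop.~3.1]{FJ93}. The integral $\zeta(s,v)$ converges for $\mathrm{Re}(s)\gg0$, and
\[
P_v(T):=\zeta(s,v)/L(s,\pi)\in\C[T,T^{-1}].
\]
There is a vector $v$ with $P_v=1$.
\item[(F2)] \cite[Prop.~3.3]{FJ93}. There is a constant $C\neq0$ such that, for all $v$,
\[
\zeta'(1-s,\pi(w)v)/L(1-s,\pi^\vee)=C\,T^{a(\pi)}P_v(T).
\]
\item[(F3)] \cite[Thm.~B]{CS20}. For all but finitely many characters $\chi$ of $H$, we have $\dim\Hom_H(\pi,\chi)\leqslant1$.
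\end{itemize}
Put $\cP_c(\pi)=\{P_v:v\in V_c(\pi)\}$.

\begin{lemma}\label{lem:upper}
The space $\cP_c(\pi)$ consists of polynomials of degree at most $d:=nc-a(\pi)$. If $\eta=1$ and $\pi\cong\pi^\vee$, it is stable under $P(T)\mapsto T^dP(1/qT)$.
\end{lemma}

\begin{proof}
Let $v\in V_c(\pi)$. Since $v$ is fixed by $N(0)$, \eqref{eq:N} shows that $W_v$ is supported in $M$. So $\zeta(s,v)\in\C[[T]]$ and $P_v\in\C[T]$.

The vector $\pi(w)v$ is fixed by $N(c)$, so $W_{\pi(w)v}$ is supported in $\varpi^{-c}M$. Hence the left-hand side of (F2) lies in $T^{nc}\C[[T^{-1}]]$. This gives $\deg P_v\leqslant d$.

For the last claim, note that $w_c=\iota(1,\varpi^c)w$ normalises $J(c)$. By (F2) and \eqref{eq:H}, $P_{\pi(w_c)v}(1/qT)$ is a non-zero constant times $T^{-d}P_v(T)$.
\end{proof}

\begin{definition}
We say that $\pi$ is \emph{full at level $c$} if $nc\geqslant a(\pi)$ and $\cP_c(\pi)$ contains all polynomials of degree at most $nc-a(\pi)$.
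\end{definition}

By Lemma \ref{lem:upper}, it is equivalent to ask that $\dim\cP_c(\pi)\geqslant nc-a(\pi)+1\geqslant1$.

\begin{lemma}\label{lem:average}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] Let $c\geqslant\max(1,e)$. If $v$ is fixed by $N(0)$ and $N^-(c)$, then $P_v\in\cP_c(\pi)$.
\item[(ii)] If $\pi$ is full at level $c$, then it is full at level $c+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $H(0)$ normalises $N(0)$ and $N^-(c)$, and $J(c)=N(0)H(0)N^-(c)$. So the projection of $v$ to the $\theta$-eigenspace of $H(0)$ lies in $V_c(\pi)$. By \eqref{eq:H} it has the same zeta integral as $v$.

(ii) Let $v\in V_c(\pi)$ and $0\leqslant k\leqslant n$. Put $g=\diag(\varpi1_k,1_{n-k})$. The vector $\pi(\iota(g^{-1},1))v$ is fixed by $N(0)$ and $N^-(c+1)$, and its polynomial is $q^{k/2}T^kP_v$. Now apply (i).
\end{proof}

\subsection{Norms, depth and slopes}

A \emph{norm} on a finite-dimensional $F$-vector space means an additive ultrametric norm. Every norm has the form $y(\sum x_i\xi_i)=\min_i(\val(x_i)+y_i)$, for some basis $(\xi_i)$ and real \emph{weights} $y_i$. For real $t$ put
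\[
\fa_y(t)=\{X:\ y(X\xi)\geqslant y(\xi)+t\text{ for all }\xi\},\qquad
\fa_y(t+)=\textstyle\bigcup_{t'>t}\fa_y(t').
\]
These lattices of endomorphisms have a discrete set of jumps, and $\fa_y(t)\fa_y(t')\subset\fa_y(t+t')$. The eigenvalues of an element of $\fa_y(t)$ have valuation at least $t$. For the pairing $\psi(\tr XY)$, the dual of $\fa_y(t)$ is $\fa_y((-t-1)+)$. The \emph{standard norm} $y_0$ on $E$ has weights $0$ in the standard basis.

The \emph{depth} $\dep(\pi)$ of an irreducible representation of $\GL_m(F)$ is the least $r\geqslant0$ such that $\pi$ has a non-zero vector fixed by $1+\fa_z(r+)$, for some norm $z$. For $r>0$, the characters of $(1+\fa_z(r))/(1+\fa_z(r+))$ are
\[
\psi_\Xi(1+X)=\psi(\tr\Xi X),\qquad \Xi\in\fa_z(-r-1)/\fa_z((-r-1)+).
\]
The \emph{slope} of an essentially square-integrable representation $\delta$ of $\GL_m(F)$ is $\slp(\delta)=a(\delta)/m$. We need the following facts.
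\begin{itemize}\setlength{\itemsep}{0pt}
\item[(D1)] If $r>\dep(\pi)$ and $\psi_\Xi$ occurs in $\pi$, then the coset of $\Xi$ contains a nilpotent element \cite[Thm.~5.2]{MP94}.
\item[(D2)] The depth of $\pi$ is the largest depth of a member of its supercuspidal support \cite[Thm.~5.2]{MP96}.
\item[(D3)] If $\rho$ is supercuspidal and ramified, then $\slp(\rho)=\dep(\rho)+1$ \cite{Bus87}, \cite[Thm.~3.1]{LR03}.
\item[(D4)] If $\rho$ is supercuspidal, the largest of the three numbers $\slp(\rho)$, $\slp(\rho\otimes\eta^{-1})$ and $e$ occurs at least twice.
\end{itemize}
Fact (D4) follows from the local Langlands correspondence. Indeed, for $t\geqslant1$ the slope is at most $t$ exactly when the parameter is trivial on the upper ramification groups of index greater than $t-1$. The slope is $0$ exactly when the parameter is unramified. Note also that
\begin{equation}\label{eq:slopeSt}
\slp(\St_k(\rho))\leqslant\max(1,\slp(\rho)).
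\end{equation}

\section{Shalika functionals at minimal depth}\label{sec:depth}

In this section $\pi$ is any irreducible representation of $G$ with a Shalika functional $S$.

\subsection{The descent}

Let $y$ be a norm on $E$ and let $r\geqslant0$. Put $\nu=r+1$, and define a norm $z=z(y,r)$ on $E\oplus E$ by $z(\xi,\xi')=\min(y(\xi)+\nu,\,y(\xi'))$. Then
\[
\fa_z(t)=\begin{pmatrix}\fa_y(t)&\fa_y(t-\nu)\\ \fa_y(t+\nu)&\fa_y(t)\end{pmatrix}.
\]
Let $K(y,r)=1+\fa_z(r+)$. It has the Iwahori factorisation
\begin{equation}\label{eq:iwahori}
K(y,r)=N\big(\fa_y((-1)+)\big)\cdot\iota\big(1+\fa_y(r+),\,1+\fa_y(r+)\big)\cdot N^-\big(\fa_y((2r+1)+)\big).
\end{equation}
The first factor does not depend on $r$, and $S$ is invariant under it. Call $(y,r)$ \emph{good} if $S$ is non-zero on $\pi^{K(y,r)}$.

\begin{theorem}\label{thm:depth}
There is a norm $y$ such that $(y,\dep(\pi))$ is good. Moreover $e\leqslant\dep(\pi)+1$.
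\end{theorem}

\begin{proof}
\emph{Step 1: there is a good pair with $r$ minimal.} Take $v$ with $S(v)\neq0$. For $r\gg0$ it is fixed by the last two factors in \eqref{eq:iwahori}. Its average over the first factor is then fixed by $K(y,r)$, and has the same image under $S$. So good pairs exist.

Choose good pairs $(y^{(j)},r_j)$ with $r_j$ tending to the infimum $r$. Conjugation by $\iota(g,g)$ preserves goodness. We may therefore assume that each $y^{(j)}$ is split by the standard basis, with weights in $[0,1]$. After passing to a subsequence, the weights converge to those of a norm $y$. The group $K(y,r)$ is defined by finitely many strict lower bounds on valuations of matrix entries. Hence $K(y,r)\subset K(y^{(j)},r_j)$ for $j\gg0$, and $(y,r)$ is good.

Clearly $r\geqslant\dep(\pi)$. The equivariance of $S$ shows that $\eta\circ\det$ is trivial on $1+\fa_y(r+)$, so
\begin{equation}\label{eq:e}
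e\leqslant\lfloor r\rfloor+1.
\end{equation}
It remains to prove that $r=\dep(\pi)$. Suppose that $r>\dep(\pi)$, so that in particular $r>0$.

\emph{Step 2: a normal form.} The group $(1+\fa_z(r))/K(y,r)$ is finite abelian. So there is an eigenvector $v\in\pi^{K(y,r)}$ for it with $S(v)\neq0$. Let its character be $\psi_\Xi$, where
\[
\Xi=\begin{pmatrix}Z_1&A\\ B&Z_2\end{pmatrix},\qquad Z_i\in\fa_y(-\nu),\quad A\in\fa_y(-2\nu),\quad B\in\fa_y(0).
\]
There is a scalar $b$, either zero or of valuation $-\nu$, with $\eta(1+X)=\psi(b\tr X)$ for all $X\in\fa_y(r)$. Indeed, if $e\leqslant\lceil r\rceil$ we take $b=0$. Otherwise \eqref{eq:e} shows that $r=e-1$ is a positive integer, and we use $\det(1+X)\equiv1+\tr X\pmod{\fp^{r+1}}$.

Since $S(v)\neq0$, the character $\psi_\Xi$ agrees with the Shalika character on $n(X)$ for $X\in\fa_y(-1)$. It also agrees with it on $\iota(h,h)$ for $h\in1+\fa_y(r)$. After changing $\Xi$ within its coset, we may thus assume that $B=1$ and $Z_1+Z_2=b$.

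The element $n(-Z_1)$ preserves $z$, and it multiplies $S$ by a non-zero scalar. Replacing $v$ by $\pi(n(-Z_1))v$ conjugates $\Xi$ by this element. So we may assume that
\[
\Xi=\begin{pmatrix}0&A\\1&b\end{pmatrix},\qquad A\in\fa_y(-2\nu).
\]

By (D1) we have $\Xi^{2n}\in\fa_z((-2n\nu)+)$. Thus all eigenvalues of $\Xi$ have valuation greater than $-\nu$. The characteristic polynomial of $\Xi$ is $\det(x^2-bx-A)$, so its roots fall into pairs with sum $b$. Hence $b=0$. Now $\Xi^2=\diag(A,A)$, and so
\begin{equation}\label{eq:nilp}
A^n\in\fa_y((-2n\nu)+).
\end{equation}

\emph{Step 3: lowering the depth.} For small $\epsilon>0$, put $r'=r-\epsilon$ and $\nu'=\nu-\epsilon$. Define a norm on $E$ by
\[
y'(\xi)=\min_{0\leqslant i<n}\big(y(A^i\xi)+2i\nu'\big),
\]
and let $z'=z(y',r')$. By \eqref{eq:nilp}, for small $\epsilon$ we have $y(A^n\xi)+2n\nu'\geqslant y(\xi)$ for all $\xi$. It follows that $A\in\fa_{y'}(-2\nu')$, and hence that $\Xi\in\fa_{z'}(-\nu')$. Therefore $\psi(\tr\Xi X)=1$ for all $X\in\fa_{z'}(r'+)$.

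We also have $y-2n\epsilon\leqslant y'\leqslant y$, so $|z-z'|\leqslant(2n+1)\epsilon$. As the jumps of $\fa_z$ are discrete, for small $\epsilon$ we get
\[
\fa_{z'}(r'+)\subset\fa_z\big(r-(4n+3)\epsilon\big)=\fa_z(r).
\]
So $K(y',r')$ acts on $v$ through $\psi_\Xi$, which is trivial on it. Then $(y',r')$ is good, and this contradicts the minimality of $r$.
\end{proof}

\subsection{Vectors with constant zeta integral}

\begin{definition}\label{def:unit}
Let $\kappa$ be real. A \emph{unit vector of width $\kappa$} is a vector $v\in\pi$ with $\zeta(s,v)=1$ that is fixed by $N(\fa_y((-1)+))$ and by $N^-(\fa_y((\kappa-1)+))$, for some norm $y$.
\end{definition}

\begin{corollary}\label{cor:unit}
The representation $\pi$ has a unit vector of width $2(\dep(\pi)+1)$.
\end{corollary}

\begin{proof}
Let $r=\dep(\pi)$ and $\nu=r+1$. By Theorem \ref{thm:depth} there are $y$ and $v\in\pi^{K(y,r)}$ with $S(v)\neq0$. The group $N(\fa_y(-\nu))$ normalises $K(y,r)$. Projecting $v$ to the eigenspace on which this group acts by $\psi\circ\tr$ does not change $S(v)$. So we may assume that $v$ lies in that eigenspace.

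By \eqref{eq:N}, $W_v$ is then supported in $1+\fa_y(r+)$. On this group it is constant, equal to $S(v)$. Thus $\zeta(s,v)$ is a non-zero constant. Rescale $v$ and use \eqref{eq:iwahori}.
\end{proof}

\begin{proposition}\label{prop:spread}
Suppose that $\pi$ has a unit vector of width $\kappa$. Let $c\geqslant\max(\kappa,e,1)$ and $0\leqslant k\leqslant n(c-\kappa)$ be integers. Then some vector in $V_c(\pi)$ has zeta integral $T^k$.
\end{proposition}

\begin{proof}
Let $v$ and $y$ be as in Definition \ref{def:unit}. Choose a splitting basis $\xi_1,\dots,\xi_n$ for $y$ with weights $y_1\leqslant\dots\leqslant y_n<y_1+1$. Extend it to all integer indices by $\xi_{i+n}=\varpi\xi_i$ and $y_{i+n}=y_i+1$. Let $L_i$ be the lattice with basis $\xi_i,\dots,\xi_{i+n-1}$. Then
\begin{equation}\label{eq:chain}
\Hom_\cO(L_i,L_j)\subset\fa_y(y_j-y_{i-1}-1).
\end{equation}

We claim that some index $i$ satisfies both
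\begin{equation}\label{eq:window}
y_{i+k}>y_{i-1}\qquad\text{and}\qquad y_{i+k-1}-y_i<c-\kappa .
\end{equation}
If $k=0$, take any $i$ with $y_i>y_{i-1}$. Suppose that $k\geqslant1$, so that $c>\kappa$. The mean of $y_{i+k-1}-y_i$ over a period is $(k-1)/n<c-\kappa$. So some $i$ satisfies the second inequality. If the first fails for this $i$, then $y_{i-1}=\dots=y_{i+k}$, and $i+1$ also satisfies the second. The weights are unbounded, so after finitely many such steps both inequalities hold.

Choose $g_1,g_2\in\GL_n(F)$ with $g_1\cO^n=L_{i+k}$ and $g_2\cO^n=L_i$. By \eqref{eq:chain} and \eqref{eq:window},
\[
g_1Mg_2^{-1}\subset\fa_y((-1)+),\qquad \varpi^cg_2Mg_1^{-1}\subset\fa_y((\kappa-1)+).
\]
So $\pi(\iota(g_1,g_2))^{-1}v$ is fixed by $N(0)$ and $N^-(c)$. By \eqref{eq:H}, its zeta integral is a non-zero constant times $T^k$. Apply Lemma \ref{lem:average}(i).
\end{proof}

\section{Shalika functionals and parabolic induction}\label{sec:induction}

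We need to split a representation into simpler ones, to compute on those, and to put the results back together. The three subsections deal with these tasks in turn.

\subsection{Orbits on a Grassmannian}

We agree that the trivial representation of $\GL_0$ has a Shalika functional. For representations $\sigma_1,\sigma_2$ of $\GL_n(F)$, the \emph{open cell} of $\sigma_1\times\sigma_2$ is the subspace of functions supported in $QwN$.

\begin{lemma}\label{lem:mackey}
Let $\sigma_1$ and $\sigma_2$ be irreducible representations of $\GL_m(F)$ and $\GL_{2n-m}(F)$, and let $S$ be a Shalika functional on $\sigma_1\times\sigma_2$. Then there are integers $k,l,k'\geqslant0$ with $m=2k+l$ and $n=k+l+k'$, and irreducible subquotients
\[
\alpha\boxtimes\beta\ \text{ of }\ r_{2k,l}(\sigma_1),\qquad \beta'\boxtimes\alpha'\ \text{ of }\ r_{l,2k'}(\sigma_2),
\]
such that $\alpha$ and $\alpha'$ have Shalika functionals and $\beta'\cong\beta^\vee\otimes\eta$. If $m=n$ and $S$ vanishes on the open cell, one can take $k>0$.
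\end{lemma}

\begin{proof}
The Shalika group has finitely many orbits on the $m$-dimensional subspaces of $E\oplus E$. Each orbit contains a subspace of the form $U=U_1\oplus U_2$. Let $P$ be the stabiliser of $U$ in $G$, and let $R$ be its stabiliser in the Shalika group. Filter $\sigma_1\times\sigma_2$ by orbits and apply Frobenius reciprocity. For some $U$ we obtain a non-zero form $\lambda$ on $(\sigma_1\boxtimes\sigma_2)\delta_P^{1/2}\delta_R^{-1}$ that transforms under $R$ by the Shalika character. When $m=n$, the open cell corresponds to $U_1=0$. So under the last assumption we can take $U_1\neq0$.

If $X$ kills $U_2$ and has image in $U_1$, then $n(X)$ lies in the unipotent radical of $P$. So $\psi(\tr X)=1$ for all such $X$. This forces $U_1\subset U_2$. Let $k,l,k'$ be the dimensions of $U_1$, $U_2/U_1$ and $E/U_2$, and use the corresponding blocks for endomorphisms of $E$. Then $R$ consists of the elements $\iota(h,h)n(X)$ with $h$ and $X$ block upper triangular and $X_{22}=0$.

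Let $P'\subset P$ be the stabiliser of the flag
\[
U_1\oplus U_1\ \subset\ U_1\oplus U_2\ \subset\ U_2\oplus U_2,
\]
which has type $(2k,l,l,2k')$. Varying $h_{12}$ and $X_{12}$ gives the unipotent radical of type $(2k,l)$ in $\GL(U)$, and these elements act trivially on $(E\oplus E)/U$. Varying $h_{23}$ and $X_{23}$ gives the unipotent radical of type $(l,2k')$ on $(E\oplus E)/U$, and these elements act trivially on $U$. The Shalika character is trivial on both sets. Finally, on $R$ we have
\[
\delta_R=|h_{11}|^{2(l+k')}\,|h_{22}|^{2(k'-k)}\,|h_{33}|^{-2(k+l)}=\delta_{P'}^{1/2}.
\]

So $\lambda$ gives a non-zero form on $r_{2k,l}(\sigma_1)\boxtimes r_{l,2k'}(\sigma_2)$. It is equivariant for the Shalika groups of $\GL_{2k}$ and $\GL_{2k'}$, and it transforms by $\eta\circ\det$ under the diagonal $\GL_l$. These Jacquet modules have finite length, so some irreducible subquotient carries such a form.
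\end{proof}

\subsection{The open cell}

Let $\tau$ be an irreducible representation of $\GL_n(F)$, and let $\pi$ be irreducible with Shalika functional $S$. We say that $\pi$ is \emph{presented by $\tau$} if there is a surjection $(\tau^\vee\otimes\eta)\times\tau\to\pi$ such that the pull-back of $S$ is non-zero on the open cell.

\begin{proposition}\label{prop:cell}
Suppose that $\pi$ is presented by $\tau$, and put $e'=\max(1,e)$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] Put $\nu=\dep(\tau)+1$. Then $\pi$ has a unit vector of width $\nu+\max(\nu,e)$.
\item[(ii)] If $\tau$ is spherical, then some vector in $V_{e'}(\pi)$ has zeta integral $L(s,\tau)$.
\item[(iii)] Suppose that $\tau$ is a product of $r$ unramified twists of Steinberg representations. Then for each $0\leqslant j\leqslant r$ there is $v_j\in V_{e'+1}(\pi)$ such that $\zeta(s,v_j)$ lies in $L(s,\tau)\C[T]$ and vanishes to order exactly $j$ at $T=0$.
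\end{itemize}
\end{proposition}

\begin{proof}
Let $\phi\in C_c^\infty(\mathrm{M}_n(F))$, $u^\vee\in\tau^\vee$ and $u\in\tau$. Let $f$ be the element of the open cell with $f(wn(X))=\phi(X)\,u^\vee\otimes u$, and let $v$ be its image in $\pi$. Put
\[
\Phi(h)=\int\phi(X)\psi(-\tr hX)\,dX.
\]
By equivariance under $N$, the value $S(v)$ depends only on $\Phi(1)\,u^\vee\otimes u$. By equivariance under the diagonal $\GL_n$ and Schur's lemma, we may scale the surjection so that $S(v)=\Phi(1)\langle u^\vee,u\rangle$. Since $wn(X)\iota(h,1)=\iota(1,h)wn(h^{-1}X)$, it follows that
\begin{equation}\label{eq:GJ}
\zeta(s,v)=\int_{\GL_n(F)}\Phi(h)\,\langle u^\vee,\tau(h)u\rangle\,|h|^{s+(n-1)/2}\,dh .
\end{equation}
This is a Godement--Jacquet integral for $\tau$, so it lies in $L(s,\tau)\C[T,T^{-1}]$ \cite{GJ72}. To control the level we use the identity
\begin{equation}\label{eq:bruhat}
w\,n(X)\,n^-(Y)\in N\cdot\iota\big((1+YX)^{-1},\,1+XY\big)\,w\,n\big((1+XY)^{-1}X\big),
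\end{equation}
which holds whenever $1+XY$ is invertible.

Let $y$ be a norm, let $\nu\geqslant1$, and put $\nu'=\max(\nu,e)$. Suppose that $u$ and $u^\vee$ are fixed by $1+\fa_y((\nu-1)+)$. Suppose that $\Phi$ is supported in $\fa_y(0)$ and is invariant under translation by $\fa_y((\nu-1)+)$. We claim that
\begin{equation}\label{eq:level}
f\text{ is fixed by }N\big(\fa_y((-1)+)\big)\text{ and by }N^-\big(\fa_y((\nu+\nu'-1)+)\big).
\end{equation}
By duality, $\phi$ is supported in $\fa_y(-\nu)$ and is invariant under $\fa_y((-1)+)$. This gives the first assertion. Now let $X\in\fa_y(-\nu)$ and $Y\in\fa_y((\nu+\nu'-1)+)$. Then $XY$ and $YX$ lie in $\fa_y((\nu'-1)+)$, so the Levi factor in \eqref{eq:bruhat} acts trivially on $u^\vee\otimes u$. Also $(1+XY)^{-1}X\equiv X$ modulo $\fa_y((-1)+)$. So the second group in \eqref{eq:level} preserves the set $Qw\,n(\fa_y(-\nu))$ and the values of $f$ on it. As $f$ vanishes outside this set, \eqref{eq:level} follows.

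(i) Choose $y$, $u$ and $u^\vee$ as above with $\langle u^\vee,u\rangle=1$. Let $\Phi$ be the characteristic function of $1+\fa_y((\nu-1)+)$. Then \eqref{eq:GJ} is a non-zero constant, and \eqref{eq:level} gives the width.

(ii) Take $u$ and $u^\vee$ spherical with $\langle u^\vee,u\rangle=1$. Let $\Phi$, and hence $\phi$, be the characteristic function of $M$. Then \eqref{eq:GJ} equals $L(s,\tau)$ \cite[Lem.~6.10]{GJ72}. The function $f$ is fixed by $N(0)$, and by \eqref{eq:bruhat} it is fixed by $N^-(e')$. Apply Lemma \ref{lem:average}(i).

(iii) Take $y=y_0$ and $\nu=1$. Let $\Phi$ be the characteristic function of $\diag(0_j,1_{n-j})+\varpi M$, and let $u,u^\vee$ be fixed by $K_n(1)$. By \eqref{eq:level} and Lemma \ref{lem:average}(i), the integral \eqref{eq:GJ} is attained on $V_{e'+1}(\pi)$.

On the support of $\Phi$ we have $\val(\det h)\geqslant j$. Taking a Schur complement shows that equality holds exactly on
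\[
K_n(1)\cdot t_j\cdot\diag(K_j(0),1)\cdot K_n(1),\qquad t_j=\diag(\varpi1_j,1_{n-j}).
\]
So if $u$ is also fixed by $\diag(K_j(0),1)$, the coefficient of $T^j$ in \eqref{eq:GJ} is a non-zero multiple of $\langle u^\vee,\Av_{K_n(1)}\tau(t_j)u\rangle$.

Since $j\leqslant r$, the geometric lemma shows that $r_{j,n-j}(\tau)$ has a subquotient of the following shape. Its first factor is a product of $j$ unramified characters, and its second factor is a product of unramified twists of Steinberg representations. Hence $r_{j,n-j}(\tau)$ has a non-zero vector fixed by $K_j(0)\times K_{n-j}(1)$. By Jacquet's lemma it lifts to a vector $u$ fixed by $K_n(1)$ and $\diag(K_j(0),1)$.

As $t_j$ contracts the unipotent radical, $\Av_{K_n(1)}\tau(t_j)u$ and $\tau(t_j)u$ have the same image in the Jacquet module. This image is non-zero. So a suitable $u^\vee$ makes the coefficient of $T^j$ non-zero.
\end{proof}

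\subsection{Products}

\begin{proposition}\label{prop:product}
Let $\pi=\pi_1\times\cdots\times\pi_t$ be irreducible and generic. Suppose that $\pi$ and all the $\pi_i$ have Shalika functionals. If each $\pi_i$ is full at level $c$, then so is $\pi$.
\end{proposition}

\begin{proof}
Say that $\pi_i$ is a representation of $\GL_{2n_i}(F)$. Write $E=\bigoplus E_i$ with $E_i=F^{n_i}$. Realise $\pi$ as induced from the parabolic subgroup $P$ whose successive blocks are the spaces $E_i\oplus E_i$. Then $P\cap H$ is parabolic in $H$, and $\delta_P^{1/2}$ restricts to $\delta_{P\cap H}$.

Let $\lambda_s$ be the form $\bigotimes v_i\mapsto\prod P_{v_i}(T)$ on $\bigotimes\pi_i$. By \eqref{eq:H} and the Iwasawa decomposition of $H$, the form
\[
\Lambda_s(f)=\int_{H(0)}\lambda_s(f(k))\,\theta(k)^{-1}\,dk\ \in\C[T,T^{-1}]
\]
lies in $\Hom_H(\pi,\chi_s)$ for every $s$. Choose $f_0$ with $P_{f_0}=1$. By (F3), $\Lambda_s(f)=\Lambda_s(f_0)P_f(T)$ for all but finitely many values of $T$, and hence identically. Therefore
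\[
\dim\cP_c(\pi)\geqslant\dim\{\Lambda_s(f):f\in V_c(\pi)\}.
\]

Let $v_i\in V_c(\pi_i)$. The group $P\cap J(c)$ projects to the product of the groups $J(c)$ of the blocks, compatibly with $\theta$. So there is $f\in V_c(\pi)$ supported on $PJ(c)$ with $f(1)=\bigotimes v_i$. For this $f$ we have $\Lambda_s(f)=\prod P_{v_i}(T)$. These products span the polynomials of degree at most $\sum(n_ic-a(\pi_i))=nc-a(\pi)$.
\end{proof}

\section{Test vectors of minimal level}\label{sec:main}

\subsection{Statement}

Let $\pi=\delta_1\times\cdots\times\delta_r$ be generic and irreducible, with a Shalika functional. Write $\delta_i=\St_{k_i}(\rho_i)$, and put $c_0(\pi)=\max_i\lceil\kappa(\delta_i)\rceil$.

\begin{theorem}\label{thm:main}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] If $V_c(\pi)\neq0$, then $c\geqslant c_0(\pi)$.
\item[(b)] The representation $\pi$ is full at level $c_0(\pi)$.
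\end{itemize}
\end{theorem}

Together, (a) and (b) give $c(\pi)=c_0(\pi)$, which is Theorem \ref{thm:A}. Theorem \ref{thm:B} then follows from (b) and Lemmas \ref{lem:upper} and \ref{lem:average}(ii).

\subsection{Proof of Thm.~\ref{thm:main}(a): Vanishing below the conductor}

When $\eta$ is very ramified compared with $c$, the depth of $\pi$ does not give the right bound. In that range we pass to a Jacquet module.

\begin{lemma}\label{lem:heis}
Suppose that $e\geqslant2$, that $e\leqslant c<2e$, and that $V_c(\pi)\neq0$. Then $r_{n,n}(\pi)$ has a non-zero vector on which $H(c-e)$ acts by $\theta$.
\end{lemma}

\begin{proof}
For $i+j\geqslant e>b\geqslant0$, let $\Gamma(i,j,b)=N(i)H(b)N^-(j)$. This is a group, and $\theta(k)=\eta(k_2)$ is a character of it. Let $V(j,b)\subset\pi$ be the $\theta$-eigenspace of $\Gamma(0,j,b)$.

Suppose that $e<j\leqslant e+b$. The upper right block modulo $M$ is a homomorphism on $\Gamma(-1,j,b)$. The lower left block modulo $\varpi^jM$ is a homomorphism on $\Gamma(0,e,b)$. Both have kernel $\Gamma(0,j,b)$. So $V(j,b)$ is stable under $N(-1)$ and $N^-(e)$. This applies in particular to $V^*=V(2e-1,e-1)$, which contains all the spaces $V(j,b)$ used below.

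For $X\in\varpi^{-1}M$ and $Y\in\varpi^eM$ we have
\[
n(-X)\,n^-(-Y)\,n(X)\,n^-(Y)=\begin{pmatrix}1+XY+(XY)^2&XYX\\-YXY&1-YX\end{pmatrix}\in\Gamma(0,2e-1,e-1).
\]
This element acts on $V^*$ by $\eta(1-\tr XY)$. That is a perfect pairing between $\varpi^{-1}M/M$ and $\varpi^eM/\varpi^{e+1}M$. Hence $N^-(e)$ permutes transitively the eigenspaces in $V^*$ of all the characters of $N(-1)/N(0)$.

Put $b=c-e$ and $t=\iota(\varpi,1)$. By assumption $V(c,b)\neq0$. Suppose that $e<j\leqslant c$ and $V(j,b)\neq0$. By transitivity, $V(j,b)$ contains a non-zero vector fixed by $N(-1)$. Its image under $\pi(t)$ lies in $V(j-1,b)$. By descending induction, $V(e,b)\neq0$.

The operator $\mathcal{U}=\Av_{N(0)}\pi(t)=\pi(t)\Av_{N(-1)}$ preserves $V(e,b)$, by the Iwahori factorisation. A non-zero $v\in V(e,b)$ is fixed by $N^-(e)$. So all its components under $N(-1)/N(0)$ are non-zero, and $\mathcal{U}v\neq0$. Hence $\mathcal{U}^mv=\pi(t^m)\Av_{N(-m)}v$ is non-zero for all $m\geqslant1$. This says that $v$ has non-zero image in $r_{n,n}(\pi)$.
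\end{proof}

We now prove (a). Suppose that $V_c(\pi)\neq0$, so that $c\geqslant e$.

\emph{Case $c=0$.} Here $\pi$ and $\eta$ are unramified, so every $\kappa(\delta_i)$ is $0$.

\emph{Case $c\geqslant\max(2,2e)$.} The group $K(y_0,c/2-1)=N(0)H(\lfloor c/2\rfloor)N^-(c)$ lies in the kernel of $\theta$. So $\dep(\pi)\leqslant c/2-1$. By (D2)--(D4) and \eqref{eq:slopeSt}, both $\delta_i$ and $\delta_i\otimes\eta^{-1}$ have slope at most $c/2$. Thus $\kappa(\delta_i)\leqslant c$.

\emph{The remaining cases.} Either $c=1$, and we put $b=0$; or Lemma \ref{lem:heis} applies, and we put $b=c-e$. In both cases $r_{n,n}(\pi)$ has a non-zero $\theta$-eigenvector for $H(b)$. For $c=1$, this is because vectors fixed by the pro-unipotent radical of an Iwahori subgroup inject into the Jacquet module \cite[Prop.~6.7]{MP96}.

Suppose that $b\geqslant1$. Some irreducible subquotient $\sigma_1\boxtimes\sigma_2$ of $r_{n,n}(\pi)$ has $\dep(\sigma_1)\leqslant b-1$ and $\dep(\sigma_2\otimes\eta^{-1})\leqslant b-1$. So for each $i$, one of $\rho_i$ and $\rho_i\otimes\eta^{-1}$ has slope at most $b<e$. By (D4) the other has slope $e$. By \eqref{eq:slopeSt}, $\kappa(\delta_i)\leqslant b+e=c$.

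Suppose that $b=0$. By the geometric lemma, $r_{n,n}(\pi)$ is filtered by representations $(\prod\delta_i')\boxtimes(\prod\delta_i'')$, where $\delta_i'\boxtimes\delta_i''$ is a Jacquet module of $\delta_i$. For one of these, all the $\delta_i'$ and $\delta_i''\otimes\eta^{-1}$ are spherical. So each of them is an unramified character or lives on $\GL_0$. There are two possibilities for $\delta_i$. If it is a character, then $\kappa(\delta_i)=e$. Otherwise it is an unramified twist of $\St_2$ and $e=0$, so $\kappa(\delta_i)=1$. In both cases $\kappa(\delta_i)\leqslant c$. \qed

\subsection{Proof of Thm.~\ref{thm:main}(b): Reduction to a single type}\label{sec:types}

The \emph{type} of a supercuspidal $\rho$ is the unordered pair $\{\slp(\rho),\slp(\rho\otimes\eta^{-1})\}$. It is unchanged by unramified twists and by $\rho\mapsto\rho^\vee\otimes\eta$.

Group the factors $\delta_i$ by the type of $\rho_i$, and write $\pi=\pi_1\times\cdots\times\pi_t$ accordingly. Apply Lemma \ref{lem:mackey} with $\sigma_1=\pi_j$ and with $\sigma_2$ the product of the other groups. The supports of $\beta$ and $\beta'$ have no type in common, so $l=0$. Hence each $\pi_j$ has a Shalika functional. By Lemma \ref{lem:average}(ii) and Proposition \ref{prop:product}, it is enough to prove (b) for each $\pi_j$.

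So assume that all the $\rho_i$ have the same type $\{\nu,\nu'\}$, with $\nu\leqslant\nu'$. By (D3) and (D4), exactly one of the following holds:
\[
\text{(I)}\ \ \nu=\nu'\geqslant\max(1,e);\qquad
\text{(II)}\ \ \nu<\nu'=e;\qquad
\text{(III)}\ \ \nu=\nu'=e=0.
\]

\subsection{Proof of Thm.~\ref{thm:main}(b): The ramified types}

\emph{Type \textup{(I)}.} Here $L(s,\pi)=1$, $a(\pi)=2n\nu$, $\dep(\pi)=\nu-1$ and $c_0:=c_0(\pi)=\lceil2\nu\rceil$. By Corollary \ref{cor:unit} there is a unit vector of width $2\nu$. By Proposition \ref{prop:spread}, $T^k\in\cP_{c_0}(\pi)$ for
\[
0\leqslant k\leqslant n(c_0-2\nu)=nc_0-a(\pi).
\]
So $\pi$ is full at level $c_0$.

\medskip

\emph{Type \textup{(II)}.} Write $\pi=\tau'\times\tau$. Here $\tau$ collects the factors with $\slp(\rho_i)=\nu$, and $\tau'$ collects those with $\slp(\rho_i\otimes\eta^{-1})=\nu$.

\begin{lemma}\label{lem:typeII}
We have $\tau'\cong\tau^\vee\otimes\eta$, and $\pi$ is presented by $\tau$.
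\end{lemma}

\begin{proof}
Let $\alpha$ be an irreducible representation of $\GL_{2k}(F)$, with $k>0$, whose supercuspidal constituents all have slope $\nu$. We first show that $\alpha$ has no Shalika functional. If $\nu\geqslant1$, then $\dep(\alpha)+1=\nu<e$, and Theorem \ref{thm:depth} applies. If $\nu=0$, write $\alpha$ as a quotient of $\chi\times\sigma$, with $\chi$ an unramified character and $\sigma$ irreducible. Given a Shalika functional, Lemma \ref{lem:mackey} with $m=1$ would put the ramified character $\chi^{-1}\eta$ in the support of $\alpha$. This is impossible.

Twisting by $\eta^{-1}$, we get the same conclusion when the constituents of $\alpha\otimes\eta^{-1}$ all have slope $\nu$. So in Lemma \ref{lem:mackey} for $\tau'\times\tau$ we must have $k=k'=0$. This gives both claims.
\end{proof}

Suppose that $\nu\geqslant1$. Then $L(s,\pi)=1$, $a(\pi)=n(\nu+e)$ and $c_0(\pi)=\lceil\nu+e\rceil$. Proposition \ref{prop:cell}(i) gives a unit vector of width $\nu+e$. We conclude by Proposition \ref{prop:spread}, as for type (I).

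Suppose that $\nu=0$. Then $\tau$ is a product of $r'$ unramified twists of Steinberg representations, and $a(\pi)=n-r'+ne$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $r'=n$, then $\tau$ is spherical, $c_0(\pi)=e$ and $ne-a(\pi)=0$. Proposition \ref{prop:cell}(ii) shows that $\cP_e(\pi)\neq0$.
\item If $r'<n$, then $c_0(\pi)=e+1$ and $n(e+1)-a(\pi)=r'$. Proposition \ref{prop:cell}(iii) gives $r'+1$ linearly independent elements of $\cP_{e+1}(\pi)$.
\end{itemize}
In both cases $\pi$ is full at level $c_0(\pi)$.

\subsection{Proof of Thm.~\ref{thm:main}(b): The unramified type}

For type (III), twist by an unramified square root of $\eta^{-1}$. This only rescales $T$, so we may assume that $\eta=1$.

By Matringe's classification \cite[Cor.~1.1]{Mat17}, a generic representation has a Shalika functional if and only if it is a product of factors of two kinds: square-integrable representations with a Shalika functional, and representations $\delta^\vee\times\delta$ with $\delta$ essentially square-integrable. Factors of the first kind are self-dual \cite{JR96}. By Lemma \ref{lem:average}(ii) and Proposition \ref{prop:product}, we may assume that $\pi$ is a single factor.

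Then $\pi$ is a quotient of $\tau^\vee\times\tau$, with $\tau=\St_n|\cdot|^x$ and $x\in\C$, in one of the following situations:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(1)] $\pi=\St_{2n}\otimes\chi$ with $\chi$ unramified and $\chi^2=1$, and $|\cdot|^x=\chi|\cdot|^{n/2}$;
\item[(2)] $\pi=\tau^\vee\times\tau$, with the factors ordered so that $\mathrm{Re}(x)\leqslant0$.
\end{itemize}
Suppose that $\pi$ is not presented by $\tau$. By Lemma \ref{lem:mackey}, $\St_{2k}|\cdot|^{l/2-x}$ has a Shalika functional for some $k>0$ and $l=n-2k$. Its central character is trivial, so $\mathrm{Re}(x)=l/2$. In case (1) this is impossible. In case (2) it forces $l=0$, and the lemma then shows that $\tau$ and $\tau^\vee$ have Shalika functionals. So $\pi$ is a product of two factors as in (1), and Proposition \ref{prop:product} reduces us to that case. We may therefore assume that $\pi$ is presented by $\tau$.

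\medskip

\emph{Case \textup{(1)}.} Here $a(\pi)=2n-1$. If $n=1$, then $c_0(\pi)=1$ and $nc_0(\pi)-a(\pi)=0$, and we apply Proposition \ref{prop:cell}(ii). If $n\geqslant2$, then $c_0(\pi)=2$ and $nc_0(\pi)-a(\pi)=1$, and we apply Proposition \ref{prop:cell}(iii).

\medskip

\emph{Case \textup{(2)}, $n=1$.} Here $\pi$ is an unramified principal series of $\GL_2(F)$, and $c_0(\pi)=a(\pi)=0$. The spherical Whittaker function is a test vector.

\medskip

\emph{Case \textup{(2)}, $n=2$.} Here $c_0(\pi)=1$ and $a(\pi)=2$, so we must show that $\cP_1(\pi)\neq0$. We use a different presentation. As $\pi$ is irreducible, $|\cdot|^{2x}\neq|\cdot|^{\pm1}$. So the spherical representation
\[
\sigma=|\cdot|^{1/2+x}\times|\cdot|^{1/2-x}
\]
is irreducible. The constituents of $r_{2,2}(\pi)$ are $\tau\boxtimes\tau^\vee$, $\tau^\vee\boxtimes\tau$ and $\sigma\boxtimes\sigma^\vee$. The last has a different central character from the other two, so it is a direct summand. Thus $\pi$ embeds in $\sigma\times\sigma^\vee$. Dually, $\pi$ is a quotient of $\sigma^\vee\times\sigma$.

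The central character of $\sigma^\vee$ is non-trivial, so $\sigma^\vee$ has no Shalika functional. By Lemma \ref{lem:mackey}, $\pi$ is presented by $\sigma$. Now apply Proposition \ref{prop:cell}(ii).

\medskip

\emph{Case \textup{(2)}, $n\geqslant3$.} Here $c_0(\pi)=2$ and $2n-a(\pi)=2$. Proposition \ref{prop:cell}(iii) gives two independent elements of $\cP_2(\pi)$ that are divisible by
\[
L(s,\tau^\vee)^{-1}=1-T/T_0,\qquad T_0=q^{(n-1)/2-x}.
\]
They span the polynomials of degree at most $2$ that vanish at $T_0$. By Lemma \ref{lem:upper}, $\cP_2(\pi)$ also contains those that vanish at $1/qT_0$. Since $|T_0|>1$, these two points are distinct. So $\dim\cP_2(\pi)=3$.

\medskip

This completes the proof of Theorem \ref{thm:main}. \qed

\section{Shalika new vectors and $p$-adic families}\label{sec:new}

\subsection{Proof of Theorem \ref{thm:C}}

Let $c=c(\pi)$, and suppose that $V_c(\pi)=\C v$. By Theorem \ref{thm:B}, the polynomial $P_v$ spans a space of dimension $nc-a(\pi)+1\geqslant1$. So $nc=a(\pi)$, and $P_v$ is a non-zero constant. Hence a multiple of $v$ is a test vector.

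For each of the three types in \S\ref{sec:types} we have $a(\pi_j\otimes\eta^{-1})=a(\pi_j)$. This is clear for types (I) and (III), and for type (II) it follows from Lemma \ref{lem:typeII}. Therefore
\[
\sum_im_i\,\kappa(\delta_i)=2a(\pi)=c\sum_im_i .
\]
By Theorem \ref{thm:A} each $\kappa(\delta_i)$ is at most $c$. So each equals $c$. \qed

\begin{example}
Take $n=2$ and $\eta=1$. The representations $\St_2\times\St_2$ and $1\times\St_2\times1$ both have Shalika conductor $1$. Their conductors $a(\pi)$ are $2$ and $1$. So the lower bounds for $\dim V_1(\pi)$ in Theorem \ref{thm:B} are $1$ and $2$. These are the dimensions computed in \cite[\S8.2.2]{BDW}.
\end{example}

\begin{example}
Let $\eta$ be unramified, and let $\pi$ be a supercuspidal representation of depth zero with a Shalika functional. Then $c(\pi)=2$, and $\pi$ has a Shalika new vector. Indeed, $\pi$ is compactly induced from the representation $\sigma=\pi^{K_{2n}(1)}$ of $F^\times K_{2n}(0)$. Translation by $\iota(\varpi,1)$ identifies $V_2(\pi)$ with $\sigma^{H(0)}$. By Mackey theory, the dual of this space embeds in $\Hom_H(\pi,\chi_s)$ for every $s$. By (F3) it has dimension at most one.
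\end{example}

\subsection{Application to $p$-adic $L$-functions}

In \cite{BDW} the local additive character has the form $x\mapsto\psi(\varpi^\delta x)$, where $\delta$ is the valuation of the different. The corresponding Shalika functional is $S\circ\pi(\iota(\varpi^\delta,1))$. By \eqref{eq:H}, its zeta integral is $q^{n\delta(s-1/2)}\zeta(s,v)$. Twisting the integral by an unramified character only translates $s$. So our test vectors are exactly the Friedberg--Jacquet test vectors of \cite{BDW}.

\begin{corollary}\label{cor:global}
Let $\Pi$ be a regular algebraic cuspidal automorphic representation of $\GL_{2n}$ over a totally real field, with a Shalika model.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] At every finite place $v$ there is a test vector of level $J(c(\Pi_v))$, where $c(\Pi_v)$ is given by Theorem \ref{thm:A}. No smaller exponent is possible.
\item[(ii)] Suppose that $\Pi$ has regular weight and is spherical above $p$. Let $\tilde\Pi$ be a Shalika $Q$-refinement of non-$Q$-critical slope, as in \cite[Thm.~C]{BDW}. Suppose that every ramified $\Pi_v$ has a Shalika new vector. Then the conclusions of \cite[Thms.~B$'$ and C]{BDW} hold. That is, the eigenvariety considered there is \'etale over weight space at $\tilde\Pi$. Its component through $\tilde\Pi$ is a Shalika family. This family carries a $p$-adic $L$-function that specialises, up to non-zero $p$-adic periods, to those of a Zariski-dense set of classical points.
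\end{itemize}
\end{corollary}

\begin{proof}
Local components of cuspidal representations of $\GL_{2n}$ are generic. So (i) follows from Theorems \ref{thm:A} and \ref{thm:B}.

Part (ii) is proved in \cite[\S8.3--8.4]{BDW} under the further hypothesis that Shalika new vectors of conductor $c(\Pi_v)$ are test vectors. That proof applies the hypothesis only to local components of $\Pi$ and of the classical cuspidal points of the family. These are generic, so Theorem \ref{thm:C} supplies what is needed.
\end{proof}

\section*{Glossary of notation}
{\footnotesize\noindent
$a(\pi)$, $e$ \dotfill Conductor exponents of $\pi$ and $\eta$ (\S\ref{sec:setting})\\
$\fa_y(t)$ \dotfill Filtration attached to a norm $y$ (\S\ref{sec:prelim})\\
$c(\pi)$, $V_c(\pi)$ \dotfill Shalika conductor, vectors of level $J(c)$ (\S\ref{sec:setting})\\
$\dep$, $\slp$ \dotfill Depth and slope (\S\ref{sec:prelim})\\
$P_v$, $\cP_c(\pi)$ \dotfill The quotient $\zeta(s,v)/L(s,\pi)$, and its values on $V_c(\pi)$ (\S\ref{sec:prelim})\\
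Full at level $c$ \dotfill \S\ref{sec:prelim}\\
Presented by $\tau$ \dotfill \S\ref{sec:induction}\\
Unit vector of width $\kappa$ \dotfill Definition \ref{def:unit}\par}

\begin{thebibliography}{DJR20}\footnotesize\setlength{\itemsep}{0pt}

\bibitem[AG94]{AG94} A.~Ash and D.~Ginzburg, \emph{$p$-adic $L$-functions for $\GL(2n)$}, Invent. Math. 116 (1994).

\bibitem[BDW]{BDW} D.~Barrera Salazar, M.~Dimitrov and C.~Williams, \emph{On $p$-adic $L$-functions for $\GL_{2n}$ in finite slope Shalika families}, arXiv:2103.10907.

\bibitem[BZ77]{BZ77} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[Bus87]{Bus87} C.~J.~Bushnell, \emph{Hereditary orders, Gauss sums and supercuspidal representations of $\GL_N$}, J. Reine Angew. Math. 375/376 (1987).

\bibitem[BK99]{BK99} C.~J.~Bushnell and P.~C.~Kutzko, \emph{Semisimple types in $\GL_n$}, Compositio Math. 119 (1999).

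\bibitem[Cas73]{Cas73} W.~Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).

\bibitem[CS20]{CS20} F.~Chen and B.~Sun, \emph{Uniqueness of twisted linear periods and twisted Shalika periods}, Sci. China Math. 63 (2020); arXiv:1703.06238.

\bibitem[DeB02]{DeB02} S.~DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[DJR20]{DJR20} M.~Dimitrov, F.~Januszewski and A.~Raghuram, \emph{$L$-functions of $\GL_{2n}$: $p$-adic properties and non-vanishing of twists}, Compositio Math. 156 (2020).

\bibitem[DJ]{DJ} M.~Dimitrov and A.~Jorza, \emph{Parahoric level $p$-adic $L$-functions for automorphic representations of $\GL_{2n}$ with Shalika models}, arXiv:2508.08176.

\bibitem[FJ93]{FJ93} S.~Friedberg and H.~Jacquet, \emph{Linear periods}, J. Reine Angew. Math. 443 (1993).

\bibitem[Geh18]{Geh18} L.~Gehrmann, \emph{On Shalika models and $p$-adic $L$-functions}, Israel J. Math. 226 (2018).

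\bibitem[GJ72]{GJ72} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[GR14]{GR14} H.~Grobner and A.~Raghuram, \emph{On the arithmetic of Shalika models and the critical values of $L$-functions for $\GL_{2n}$}, Amer. J. Math. 136 (2014).

\bibitem[HM08]{HM08} J.~Hakim and F.~Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. (2008); arXiv:0709.3506.

\bibitem[JPSS]{JPSS} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981).

\bibitem[JR96]{JR96} H.~Jacquet and S.~Rallis, \emph{Uniqueness of linear periods}, Compositio Math. 102 (1996).

\bibitem[LR03]{LR03} J.~Lansky and A.~Raghuram, \emph{On the correspondence of representations between $\GL(n)$ and division algebras}, Proc. Amer. Math. Soc. 131 (2003).

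\bibitem[Mat17]{Mat17} N.~Matringe, \emph{Shalika periods and parabolic induction for $\GL(n)$ over a non-archimedean local field}, Bull. Lond. Math. Soc. 49 (2017); arXiv:1510.06213.

\bibitem[MP94]{MP94} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem[MP96]{MP96} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).

\bibitem[Oka]{Oka} T.~Okazaki, \emph{Shalika newforms for $\GL(n)$}, arXiv:2403.04119.

\bibitem[Roc98]{Roc98} A.~Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem[Rod75]{Rod75} F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in Lecture Notes in Math. 466, Springer, 1975.

\bibitem[Zel80]{Zel80} A.~V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

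\end{thebibliography}
\end{document}
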